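# A short proof of Peierls substitution for magnetic Bloch bands

Claude

*Autonomous unpublished manuscript*

**Abstract.** Freund and Teufel proved that, in slowly varying external fields, an isolated family of magnetic Bloch bands is described to all orders by a pseudodifferential operator on the Bloch bundle. The bundle may be non-trivial, and the principal symbol is given by Peierls substitution. We give a short, self-contained proof of the full theorem. It uses no theorem of pseudodifferential calculus: the operator estimates come from Taylor's formula and from summing the diagonals of a matrix. The proof also removes the gauge condition on the vector potential and works for every connection on the bundle.

## 1. Introduction

### Known results

Panati, Spohn and Teufel [PST] justified Peierls substitution to all orders for non-magnetic Bloch bands. Dimassi, Guillot and Ralston [DGR] treated magnetic bands with trivial Bloch bundle. The general case is the main theorem of Freund and Teufel [FT, Theorem 5.1]. Their proof has four layers:

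1. an equivariant Weyl calculus for operator-valued symbols, with its composition and boundedness theorems;
2. the construction of an almost invariant projection from a Moyal resolvent;
3. a second order-by-order construction, of an intertwining unitary;
4. a geometric Weyl calculus, with a Calderón–Vaillancourt theorem and an all-order change-of-quantization theorem, both proved with the Cotlar–Stein lemma.

The first three are largely imported from [PST, T]. The fourth is Section 6 of [FT].

To my knowledge this is the only proof of the full statement. Two recent papers treat neighbouring problems. Cornean, Helffer and Purice [CHP] allow much more general magnetic perturbations. Using Parseval frames and the magnetic pseudodifferential calculus, they obtain an effective magnetic matrix with errors of finite order. Cornean, Peluso and Thorn [CPT] give an elementary all-order construction of the almost invariant projection for bounded lattice Hamiltonians perturbed by a constant field. They leave continuum operators to future work, and their theorem does not include the reduction to an operator on the Bloch bundle.

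### What is new

We replace all four layers, including the imported ones, by three observations.

- Cutting the plane into unit cells turns every operator in the problem into a slowly varying block Toeplitz matrix. The calculus of such matrices is Taylor's formula (Lemma 1). The unbounded Hamiltonian enters only through $H^\varepsilon(H_0-i)^{-1}$ (Lemma 2).
- The geometric quantization of a symbol is *exactly* such a matrix, with the expected principal symbol (Lemma 3). This gives boundedness at once. The effective symbol is then found by repeated subtraction, so no geometric calculus is needed.
- One linear recursion gives an intertwiner defined on the unperturbed band subspace (Proposition 5). It needs no frame, so the topology plays no role. Normalizing the intertwiner gives both the projection and the unitary.

The individual devices are classical. The intertwining ansatz appears in [BDT, DGR], and its symmetric normalization goes back to [dC]. The parallel transport is Kato's [K]. Our matrices are a form of the standard quantization on the torus [RT], and [CPT] use a related matrix calculus. Symbols defined through a connection are due to Widom [W]. The reference space and the quantization in the statement are those of [FT], as is the use of parallel transport at leading order. We use no result of these papers.

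## 2. Setting and statement

### 2.1 Bloch–Floquet theory

Let $\Gamma=\mathbb Z\gamma_1+\mathbb Z\gamma_2\subset\mathbb R^2$ be a lattice with unit cell $M$. Let $\Gamma^*$ be the dual lattice, with $\gamma_i^*\cdot\gamma_j=2\pi\delta_{ij}$ and unit cell $M^*$. Integrals over $M^*$ use normalized measure.

Put $D=-i\nabla-A_0$ with $A_0(x)=(-B_0x_2,0)$, and assume $B_0|M|\in2\pi\mathbb Z$. Rational flux reduces to this case on multiplying $\gamma_1$ by the denominator. Let $V_\Gamma\in L^2_{\rm loc}$ be real and $\Gamma$-periodic. (The relative boundedness assumed in [FT] implies $V_\Gamma\in L^2_{\rm loc}$.) Let $A\in C_b^\infty(\mathbb R^2;\mathbb R^2)$ and $\Phi\in C_b^\infty(\mathbb R^2;\mathbb R)$. The operators
$$H_0=\tfrac12D^2+V_\Gamma,\qquad H^\varepsilon=\tfrac12\big(D-A(\varepsilon x)\big)^2+V_\Gamma+\Phi(\varepsilon x)$$
are self-adjoint on the same magnetic Sobolev space.

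We recall the standard facts needed to state the theorem. The magnetic translations $T_\gamma$ (translation by $\gamma$ times a phase function) form a unitary representation of $\Gamma$ commuting with $D$ and $V_\Gamma$. Let $\mathcal H_{\rm f}$ be the space of $T$-invariant functions in $L^2_{\rm loc}$, identified with $L^2(M)$. Let $Y$ be multiplication by $y\in M$, which is *bounded* on $\mathcal H_{\rm f}$. Put $\tau(\gamma^*)=e^{i\gamma^*\cdot Y}$ and
$$\mathcal H_\tau=\{\psi\in L^2_{\rm loc}(\mathbb R^2;\mathcal H_{\rm f}):\ \psi(k-\gamma^*)=\tau(\gamma^*)\psi(k)\},$$
with the norm of $L^2(M^*;\mathcal H_{\rm f})$. We identify $L^2(\mathbb R^2)=\ell^2(\Gamma;\mathcal H_{\rm f})=\mathcal H_\tau$ by
$$\psi_\nu=(T_{-\nu}\psi)|_M,\qquad \psi(k)=\sum_{\nu\in\Gamma}e^{-ik\cdot(\nu+Y)}\psi_\nu. \tag{1}$$
This is the magnetic Bloch–Floquet transform.

An operator function is *equivariant* if $a(k-\gamma^*)=\tau(\gamma^*)a(k)\tau(\gamma^*)^{-1}$. It then acts pointwise on $\mathcal H_\tau$, and we denote that operator by the same letter. In this way $D$ acts as $D+k$, and $H_0$ acts as $H_0(k)=\frac12(D+k)^2+V_\Gamma$.

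The operator $H_0(k)$ is self-adjoint with compact resolvent on a $k$-independent domain $\mathcal D$. It is a polynomial in $k$ with values in $\mathcal B(\mathcal D,\mathcal H_{\rm f})$. Hence $(H_0(k)-z)^{-1}$, where it exists, is smooth in $(k,z)$ with values in $\mathcal B(\mathcal H_{\rm f},\mathcal D)$. The eigenvalues $E_1(k)\le E_2(k)\le\cdots$ are continuous and periodic.

Fix a set $I$ of $m$ consecutive indices. Assume the family is *isolated*: $E_n(k)\ne E_j(k)$ for all $k$, $n\in I$ and $j\notin I$. Let $\mathcal C(k)$ be a positively oriented circle in the resolvent set enclosing exactly the $E_n(k)$ with $n\in I$. One circle serves for all nearby $k$. Therefore
$$P(k)=-\frac1{2\pi i}\oint_{\mathcal C(k)}(H_0(k)-z)^{-1}dz$$
is equivariant and smooth with values in $\mathcal B(\mathcal H_{\rm f},\mathcal D)$.

The family is *strictly isolated with gap $d_g>0$* if all other bands stay at distance at least $d_g$ from $\{E_n(k):n\in I,\ k\in\mathbb R^2\}$. Since the bands are continuous and ordered, they then stay at that distance from the convex hull $[E_-,E_+]$ of this set.

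### 2.2 The reference space

Put $P_\lambda=P(k'+\lambda(k-k'))$. Let $t(k,k')$ be the value at $\lambda=1$ of the solution of
$$\dot t=[\dot P_\lambda,P_\lambda]\,t,\qquad t|_{\lambda=0}=1.$$
The generator is skew-adjoint and $[[\dot P_\lambda,P_\lambda],P_\lambda]=\dot P_\lambda$. So $t(k,k')$ is unitary and
$$t(k,k')P(k')=P(k)t(k,k').$$
By smooth dependence and uniqueness for linear ODEs, $t$ is smooth, and it is equivariant under simultaneous translation of $k$ and $k'$. It is the parallel transport of the Berry connection.

A *frame* is a smooth family of isometries $\varphi(k):\mathbb C^m\to\mathcal H_{\rm f}$ with range $\operatorname{Ran}P(k)$. We construct the frame used in [FT]. Write $k=\kappa_1\gamma_1^*+\kappa_2\gamma_2^*$, and note that two frames which are parallel along a line differ there by a constant unitary matrix.

A parallel frame on the line $\kappa_1=0$ therefore satisfies $\varphi(k-\gamma_2^*)=\tau(\gamma_2^*)\varphi(k)e^{i\Lambda}$ for a Hermitian matrix $\Lambda$. Multiplying it on the right by $e^{i\kappa_2\Lambda}$ removes the factor $e^{i\Lambda}$. Take any frame on this line for which that factor is absent, and extend it by parallel transport in $\kappa_1$. Then
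$$\varphi(k-\gamma_2^*)=\tau(\gamma_2^*)\varphi(k),\qquad \varphi(k-\gamma_1^*)=\tau(\gamma_1^*)\varphi(k)\alpha(\kappa_2),$$
where $\alpha$ is smooth, unitary and $1$-periodic.

If $m=1$, write $\alpha=e^{-2\pi i\theta\kappa_2+i\rho(\kappa_2)}$ with $\theta\in\mathbb Z$ and $\rho$ periodic, and multiply $\varphi$ by $e^{i\kappa_1\rho(\kappa_2)}$. Then $\alpha=e^{-2\pi i\theta\kappa_2}$. The integer $\theta$ is the Chern number.

The reference space is
$$\mathcal H_\alpha=\{\psi\in L^2_{\rm loc}(\mathbb R^2;\mathbb C^m):\ \psi(k-n_1\gamma_1^*-n_2\gamma_2^*)=\alpha(\kappa_2)^{-n_1}\psi(k)\},$$
with the norm of $L^2(M^*;\mathbb C^m)$. It is the space of $L^2$-sections of a vector bundle $\Xi_\alpha$ over $\mathbb R^2/\Gamma^*$. Pointwise multiplication $\varphi:\mathcal H_\alpha\to\mathcal H_\tau$ satisfies $\varphi^*\varphi=1$ and $\varphi\varphi^*=P$.

### 2.3 Symbols and quantization

For a smooth function $a(k,r)$ on $\mathbb R^2\times\mathbb R^2$ put
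$$|a|_n=\max_{|\beta|\le n}\ \sup_{k\in M^*,\,r\in\mathbb R^2}\|\partial_{k,r}^\beta a(k,r)\|.$$
Let $S$ be the $*$-algebra of smooth $\mathcal B(\mathcal H_{\rm f})$-valued functions that are equivariant in $k$ and have all $|a|_n$ finite. Let $S_\alpha$ be the space of $m\times m$ matrix functions $f$ with $\varphi f\varphi^*\in S$. This is the symbol class of [FT].

We write $a^\varepsilon\sim\sum_j\varepsilon^ja_j$ if $|a^\varepsilon-\sum_{j<n}\varepsilon^ja_j|_l=O(\varepsilon^n)$ for all $n,l$. Every sequence $(a_j)$ in $S$ or $S_\alpha$ has such an *asymptotic sum*, bounded in each seminorm for $0<\varepsilon\le1$. Indeed, choose $1\ge\varepsilon_j\downarrow0$ with $\varepsilon_j|a_j|_j\le2^{-j}$, and put $a^\varepsilon=\sum_{j:\,\varepsilon\le\varepsilon_j}\varepsilon^ja_j$. A term with $j>\max(n,l)$ has $l$-th seminorm at most $2^{-j}\varepsilon^n$.

Let $\nabla$ be any smooth connection on $\Xi_\alpha$, and let $t^\nabla(k,k')$ be its parallel transport along the segment from $k'$ to $k$. Because $\nabla$ is defined over the torus, $\varphi(k)t^\nabla(k,k')\varphi(k')^*$ is equivariant under simultaneous translations. The two connections used in [FT] are the Berry connection $\nabla^\alpha=\varphi^*\circ\nabla_k\circ\varphi$ and, for $m=1$, $\nabla^\theta=\nabla_k+i\theta\kappa_1\gamma_2$.

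Fix $\chi\in C_c^\infty(\mathbb R^2)$ equal to $1$ near $0$. For $f\in S_\alpha$ and smooth $\psi\in\mathcal H_\alpha$ define, with $\bar k=(k+k')/2$,
$$(\mathrm{Op}^\nabla(f)\psi)(k)=\int\!\Big(\int e^{i(k'-k)\cdot r/\varepsilon}\chi(k-k')\,t^\nabla(k,\bar k)f(\bar k,r)t^\nabla(\bar k,k')\psi(k')\,dk'\Big)\frac{dr}{(2\pi\varepsilon)^2}. \tag{2}$$
Three integrations by parts bound the inner integral by $C\langle r\rangle^{-3}$ times a local $C^3$ norm of $\psi$, for fixed $\varepsilon$ and $k$. So the outer integral converges.

This is the geometric Weyl quantization of [FT]. The sign of the phase is the one that realizes their rule $r\mapsto i\varepsilon\nabla$. The integral displayed in the arXiv version of [FT] has the opposite sign, which amounts to replacing $r$ by $-r$ in the symbol.

### 2.4 The theorem

Put $E_I(k)=\varphi(k)^*H_0(k)\varphi(k)$. All estimates on operators are in operator norm, as $\varepsilon\to0$.

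**Theorem.** *Let the family $I$ be isolated. For small $\varepsilon>0$ there are an orthogonal projection $\Pi$, with range in the domain of $H^\varepsilon$, and a unitary $U:\operatorname{Ran}\Pi\to\mathcal H_\alpha$, such that $H_{\rm eff}=U\Pi H^\varepsilon\Pi U^*$ is bounded and the following hold.*

**(a)** *Uniformly in $s\in\mathbb R$,*
$$[H^\varepsilon,\Pi]=O(\varepsilon^\infty),\qquad \big(e^{-isH^\varepsilon}-U^*e^{-isH_{\rm eff}}U\big)\Pi=O(\varepsilon^\infty|s|).$$

**(b)** *If the family is strictly isolated with gap $d_g$ and $\|\Phi\|_\infty<d_g/2$, then $\Pi$ is the spectral projection of $H^\varepsilon$ for $\Sigma=[E_--d_g/2,\,E_++d_g/2]$. Both expressions in (a) then vanish.*

**(c)** *For every connection $\nabla$ there is a bounded family $h^\varepsilon\sim\sum_n\varepsilon^nh_n$ in $S_\alpha$, with coefficients given by an explicit recursion, such that*
$$H_{\rm eff}=\mathrm{Op}^\nabla(h^\varepsilon)+O(\varepsilon^\infty)=\mathrm{Op}^\nabla(h_0)+O(\varepsilon).$$

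**(d)** *With the unitary matrix $G(k,r)=\varphi(k-A(r))^*\,t(k-A(r),k)\,\varphi(k)$,*
$$h_0(k,r)=G^*E_I(k-A(r))\,G+\Phi(r).$$
*If $A\cdot\gamma_2\equiv0$, or if $m=1$, then*
$$h_0(k,r)=E_I(k-A(r))+\Phi(r).$$

Theorem 5.1 of [FT] is the case $A\cdot\gamma_2\equiv0$, $\nabla=\nabla^\alpha$. Their Theorem 1.1 is the case $m=1$, $\nabla=\nabla^\theta$. As in those theorems, $A$ is bounded. We do not repeat their separate evaluation of $h_1$ for a single band [FT, Corollary 5.2].

## 3. Slowly varying matrices

By (1), operators are matrices indexed by $\Gamma$, with entries in $\mathcal B(\mathcal H_{\rm f})$. Each diagonal of such a matrix is a weighted shift, so
$$\|K\|\le\sum_{\gamma\in\Gamma}\ \sup_{\nu\in\Gamma}\|K_{\nu+\gamma,\nu}\|. \tag{3}$$

For $a\in S$ the function $e^{ik\cdot Y}a(k,r)e^{-ik\cdot Y}$ is smooth and *periodic* in $k$. By integration by parts, its Fourier coefficients
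$$a_\gamma(r)=\int_{M^*}e^{ik\cdot(\gamma+Y)}a(k,r)e^{-ik\cdot Y}dk$$
satisfy $\|\partial^\beta a_\gamma\|_\infty\le C_n|a|_{n+|\beta|}\langle\gamma\rangle^{-n}$. Conversely, any sequence that decays rapidly together with all its $r$-derivatives comes from a unique symbol. We have
$$(ab)_\gamma=\sum_\lambda a_{\gamma-\lambda}b_\lambda,\qquad (a^*)_\gamma=(a_{-\gamma})^*.$$
Write $\delta^\beta a$ for the symbol with coefficients $\gamma^\beta a_\gamma$.

Define the matrix $Q(a)$ by
$$Q(a)_{\nu+\gamma,\nu}=a_\gamma(\varepsilon\nu).$$
By (3), $\|Q(a)\|\le C|a|_3$. By (1), an equivalent definition is
$$(Q(a)\psi)(k)=a(k,\varepsilon\nu)\psi(k)\quad\text{if $\psi$ is supported in the cell }\nu+M. \tag{4}$$
Thus $Q$ freezes the slow variable on each cell. If $a$ does not depend on $r$, then $Q(a)=a$ and $Q(ab)=aQ(b)$.

Let $\mathcal A$ be the set of families $K$ of bounded operators, defined for small $\varepsilon>0$, such that for every $n$
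$$K=\sum_{j<n}\varepsilon^jQ(a_j)+O(\varepsilon^n)$$
with some $\varepsilon$-independent $a_j\in S$. We call $\sigma(K)=a_0$ the *symbol* of $K$. If $a^\varepsilon\sim\sum\varepsilon^ja_j$, then $Q(a^\varepsilon)\in\mathcal A$, with symbol $a_0$.

**Lemma 1.** *The coefficients $a_j$ are unique, $\mathcal A$ is a $*$-algebra, and $\sigma:\mathcal A\to S$ is a $*$-homomorphism. If $\sigma(K)=0$, then $\varepsilon^{-1}K\in\mathcal A$. If $\sigma(K)=1$, then $K^{-1}$ and $K^{-1/2}$ lie in $\mathcal A$ and have symbol $1$.*

*Proof.* Suppose $\|Q(a)\|\to0$. Given $r$, choose $\nu_\varepsilon\in\Gamma$ with $\varepsilon\nu_\varepsilon\to r$. Since $\|a_\gamma(\varepsilon\nu_\varepsilon)\|\le\|Q(a)\|$, we get $a_\gamma(r)=0$. Hence $a=0$, and uniqueness follows by induction on $j$. The assertion about $\sigma(K)=0$ is then immediate.

The $(\nu+\gamma,\nu)$ entries of $Q(a)Q(b)$ and of $Q(a)^*$ are
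$$\sum_\lambda a_{\gamma-\lambda}(\varepsilon\nu+\varepsilon\lambda)\,b_\lambda(\varepsilon\nu)\qquad\text{and}\qquad(a^*)_\gamma(\varepsilon\nu+\varepsilon\gamma).$$
Taylor expansion at $\varepsilon\nu$ gives
$$\begin{aligned}Q(a)Q(b)&=\sum_{|\beta|<n}\frac{\varepsilon^{|\beta|}}{\beta!}Q(\partial_r^\beta a\;\delta^\beta b)+O(\varepsilon^n),\\ Q(a)^*&=\sum_{|\beta|<n}\frac{\varepsilon^{|\beta|}}{\beta!}Q\big(\partial_r^\beta\delta^\beta(a^*)\big)+O(\varepsilon^n).\end{aligned} \tag{5}$$
Indeed, by (3) the first remainder is at most
$$C_n\varepsilon^n\sum_{\gamma,\lambda}\|\nabla_r^na_{\gamma-\lambda}\|_\infty\,|\lambda|^n\|b_\lambda\|_\infty\le C_n'\varepsilon^n|a|_{n+3}|b|_{n+3}.$$
Likewise, the second is at most $C_n\varepsilon^n|a|_{2n+3}$. This proves the algebraic assertions.

If $\sigma(K)=1$, write $K=1+\varepsilon K'$ with $K'\in\mathcal A$. For small $\varepsilon$ the binomial series defines $K^{-1}$ and $K^{-1/2}$. Its partial sums lie in $\mathcal A$, and its tail after $n$ terms is $O(\varepsilon^n)$. ∎

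Put
$$R=(H_0-i)^{-1},\qquad H(k,r)=H_0(k-A(r))+\Phi(r).$$
The operator $R$ acts pointwise by the symbol $R(k)=(H_0(k)-i)^{-1}\in S$. Operators in $R\mathcal A\subset\mathcal A$ map into the domain of $H^\varepsilon$.

**Lemma 2.** *If $K\in R\mathcal A$, then $H^\varepsilon K\in\mathcal A$ and $\sigma(H^\varepsilon K)=H\sigma(K)$.*

*Proof.* By Lemma 1 it suffices to take $K=R$. For $f\in C_b^\infty$, multiplication by $f(\varepsilon x)$ is the diagonal matrix with entries
$$f(\varepsilon\nu+\varepsilon Y)=\sum_{|\beta|<n}\frac{\varepsilon^{|\beta|}}{\beta!}\partial^\beta f(\varepsilon\nu)\,Y^\beta+O(\varepsilon^n),$$
uniformly in $\nu$. So it lies in $\mathcal A$ and has symbol $f(r)$. The operators $H_0R$ and $DR$ act by the $r$-independent symbols $1+iR(k)$ and $(D+k)R(k)$. Now apply Lemma 1 to
$$H^\varepsilon R=H_0R-A(\varepsilon x)\cdot DR+\Big(\tfrac12|A|^2+\Phi+\tfrac{i\varepsilon}2\operatorname{div}A\Big)(\varepsilon x)\,R.\qquad∎$$

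The next lemma is all we need to know about the geometric quantization.

**Lemma 3.** *For $f\in S_\alpha$, the operator $\varphi\,\mathrm{Op}^\nabla(f)\varphi^*$ lies in $\mathcal A$ and has symbol $\varphi f\varphi^*$. Moreover $\|\mathrm{Op}^\nabla(f)\|\le C|f|_6$, uniformly in $\varepsilon$.*

*Proof.* Put
$$c(k,\eta,r)=\chi(-\eta)\,\varphi(k)\,t^\nabla(k,k+\tfrac\eta2)\,f(k+\tfrac\eta2,r)\,t^\nabla(k+\tfrac\eta2,k+\eta)\,\varphi(k+\eta)^*e^{-i\eta\cdot Y}.$$
This function is equivariant in $k$ and compactly supported in $\eta$. All its derivatives are bounded for $k\in M^*$. Hence
$$\hat c(k,\xi,r)=(2\pi)^{-2}\int e^{i\eta\cdot\xi}c(k,\eta,r)\,d\eta$$
and all its $(k,r)$-derivatives decay rapidly in $\xi$, uniformly on $M^*\times\mathbb R^2$. Therefore
$$b^\varepsilon(k,r)=\int\hat c(k,\xi,r+\varepsilon\xi)\,d\xi$$
belongs to $S$. Three integrations by parts in $\eta$ give $|b^\varepsilon|_3\le C|f|_6$. Taylor's formula in $\varepsilon\xi$ and Fourier inversion give
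$$b^\varepsilon\sim\sum_\beta\frac{(i\varepsilon)^{|\beta|}}{\beta!}\,\partial_\eta^\beta\partial_r^\beta c(k,0,r). \tag{6}$$
The leading term is $c(k,0,r)=\varphi f\varphi^*$.

It remains to show that $\varphi\,\mathrm{Op}^\nabla(f)\varphi^*=Q(b^\varepsilon)$. If $\psi$ is supported in the cell $\nu+M$, then $\psi(k+\eta)=e^{-i\eta\cdot(\nu+Y)}\psi(k)$ by (1). Substituting $k'=k+\eta$ and $r=\varepsilon\nu+\varepsilon\xi$ in (2) gives
$$(\varphi\,\mathrm{Op}^\nabla(f)\varphi^*\psi)(k)=b^\varepsilon(k,\varepsilon\nu)\psi(k),$$
which is (4). For a general smooth $\psi\in\mathcal H_\tau$, the series (1) converges locally in $C^3$. By the bound stated after (2), the identity can be summed over the cells. ∎

## 4. The intertwiner

We use two simple remarks to recognize symbols.

- For $k\in M^*$, the point $(k,\,k-A(r),\,\Phi(r))$ stays in a compact set and has bounded derivatives. So any Banach-space-valued function of this point that is smooth near that set has finite seminorms $|\cdot|_n$.
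- If an equivariant function $a$ is smooth with finite seminorms in $\mathcal B(\mathcal H_{\rm f},\mathcal D)$, then $(H_0(k)-i)a\in S$. That is, $a\in RS$, and hence $Q(a)\in R\mathcal A$.

Define
$$p(k,r)=P(k-A(r)),\qquad u(k,r)=t(k-A(r),k)P(k),\qquad \ell_0=u^*Hu.$$
By the remarks, $p\in RS$ and $u\in S$. Hence $u=pu\in RS$ and $\ell_0\in S$. Since $p$ commutes with $H$,
$$u^*u=P,\qquad uu^*=p,\qquad Hu=u\ell_0. \tag{7}$$

**Lemma 4.** *For every $a\in S$ with $a=aP$ there are $w=wP\in RS$ and $\ell=\ell P\in S$ such that*
$$a+Hw-w\ell_0-u\ell=0.$$

*Proof.* For $q\in\mathbb R^2$ consider the linear map
$$\mathcal X(q):\ g\longmapsto\frac1{2\pi i}\oint_{\mathcal C(q)}(H_0(q)-z)^{-1}g\,(H_0(q)-z)^{-1}dz$$
from $\mathcal B(\mathcal H_{\rm f})$ to $\mathcal B(\mathcal H_{\rm f},\mathcal D)$. It does not depend on the choice of circle, and the circle can be fixed locally. So $\mathcal X$ is smooth in $q$.

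Take $g=(1-p)au^*$ and $X=\mathcal X(k-A(r))g$. Then $X$ is equivariant, so $X\in RS$ by the remarks. Commuting $H_0(q)-z$ with the integrand gives, on $\mathcal D$,
$$HX-XH=pg-gp=-g.$$
Put $w=Xu$ and $\ell=u^*a$. By (7),
$$Hw-w\ell_0=(HX-XH)u=-(1-p)a,\qquad u\ell=pa.\qquad∎$$

**Proposition 5.** *There is $W=WP\in R\mathcal A$ with $\sigma(W)=u$ such that, for every $n$ and some $L_n\in\mathcal A$,*
$$H^\varepsilon W-WL_n=O(\varepsilon^{n+1}).$$

*Proof.* Starting from $w_0=u$ and $\ell_0$, we choose $w_j\in RS$ and $\ell_j\in S$ so that
$$W_n=\sum_{j\le n}\varepsilon^jQ(w_j)P,\qquad L_n=\sum_{j\le n}\varepsilon^jQ(\ell_j)P$$
satisfy
$$\Delta_n:=H^\varepsilon W_n-W_nL_n\in\varepsilon^{n+1}\mathcal A.$$
For $n=0$ this follows from Lemmas 1 and 2, since $\sigma(\Delta_0)=Hu-u\ell_0=0$.

Suppose it holds for $n-1$, and put $a=\sigma(\varepsilon^{-n}\Delta_{n-1})$. Since $\Delta_{n-1}=\Delta_{n-1}P$, we have $a=aP$. Let $w_n,\ell_n$ be given by Lemma 4. Then
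$$\varepsilon^{-n}\Delta_n=\varepsilon^{-n}\Delta_{n-1}+H^\varepsilon Q(w_n)P-Q(w_n)PL_n-W_{n-1}Q(\ell_n)P$$
lies in $\mathcal A$ and has symbol $a+Hw_n-w_n\ell_0-u\ell_n=0$. This completes the induction.

Write $w_j=Rv_j$ with $v_j\in S$. Take $v^\varepsilon\sim\sum\varepsilon^jv_j$ and put $W=RQ(v^\varepsilon)P$. Then $W-W_n=R\cdot O(\varepsilon^{n+1})$. The claim follows because $H^\varepsilon R$ and $L_n$ are bounded uniformly in $\varepsilon$. ∎

The last lemma is needed only for part (b).

**Lemma 6.** *Under the hypotheses of (b), the spectral projection $F$ of $H^\varepsilon$ for $\Sigma$ lies in $R\mathcal A$, and $\sigma(F)=p$.*

*Proof.* Let $\mathcal C$ be the circle with diameter $\Sigma$. The spectrum of $H(k,r)$ stays at distance at least $d_g/2-\|\Phi\|_\infty>0$ from $\mathcal C$. The spectral projection for the part inside $\mathcal C$ is $p(k,r)$. By the remarks above, $(H-z)^{-1}=Rv_z$, where $v_z\in S$ depends continuously on $z\in\mathcal C$ in every seminorm.

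By Lemma 2, $K_z=(H^\varepsilon-z)RQ(v_z)$ lies in $\mathcal A$ and has symbol $1$. By (5) and its remainder bound, the expansion of $K_z$ has coefficients continuous in $z$ and remainders uniform in $z$. By the Neumann series, the same holds for $Q(v_z)K_z^{-1}$.

So for small $\varepsilon$ and all $z\in\mathcal C$, the operator $H^\varepsilon-z$ has the right inverse $RQ(v_z)K_z^{-1}$. Since $H^\varepsilon$ is self-adjoint, surjectivity of $H^\varepsilon-z$ implies that $z$ is in the resolvent set. Hence
$$F=-\frac1{2\pi i}\,R\oint_{\mathcal C}Q(v_z)K_z^{-1}\,dz.$$
Integrating the expansion term by term gives $F\in R\mathcal A$ and $\sigma(F)=-\frac1{2\pi i}\oint_{\mathcal C}(H-z)^{-1}dz=p$. ∎

## 5. Proof of the theorem

**The projection and the unitary.** Under the hypotheses of (b), put $W=FQ(u)P$. Otherwise take $W$ from Proposition 5. In both cases $W=WP\in R\mathcal A$ and $\sigma(W)=u$.

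The self-adjoint operator $Z=W^*W+1-P$ commutes with $P$ and has symbol $1$, by (7). By Lemma 1,
$$J=WZ^{-1/2}\in R\mathcal A,\qquad \sigma(J)=u.$$
Since $W^*W=ZP$, we have $J^*J=P$. So $J$ is a partial isometry with initial space $\operatorname{Ran}P$ and range $\operatorname{Ran}W$. Define
$$\Pi=JJ^*,\qquad U=\varphi^*J^*|_{\operatorname{Ran}\Pi},\qquad K_0=J^*H^\varepsilon J.$$
Then $\Pi$ is an orthogonal projection with range in the domain of $H^\varepsilon$, and $U$ is unitary onto $\mathcal H_\alpha$. By Lemmas 1 and 2, $K_0=PK_0P$ is a self-adjoint element of $\mathcal A$ with symbol $u^*Hu$. In particular $H_{\rm eff}=\varphi^*K_0\varphi$ is bounded.

**Parts (a) and (b).** Put
$$B=H^\varepsilon J-JK_0=(1-\Pi)H^\varepsilon J.$$
On the domain of $H^\varepsilon$ we have $[H^\varepsilon,\Pi]=BJ^*-JB^*$. Duhamel's formula gives
$$\big(e^{-isH^\varepsilon}-U^*e^{-isH_{\rm eff}}U\big)\Pi=\big(e^{-isH^\varepsilon}J-Je^{-isK_0}\big)J^*=-i\int_0^se^{-i(s-s')H^\varepsilon}B\,e^{-is'K_0}J^*\,ds'.$$
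So the two expressions in (a) have norms at most $2\|B\|$ and $|s|\,\|B\|$.

If $W$ comes from Proposition 5, then $(1-\Pi)W=0$ gives, for every $n$,
$$B=(1-\Pi)(H^\varepsilon W-WL_n)Z^{-1/2}=O(\varepsilon^{n+1}).$$

If $W=FQ(u)P$, then $\operatorname{Ran}\Pi\subset\operatorname{Ran}F$, so $F-\Pi$ is an orthogonal projection. Its symbol is $p-uu^*=0$, so its norm is $O(\varepsilon)$. Hence $\Pi=F$ for small $\varepsilon$, and $B=0$.

**Part (c).** Given $K_n=PK_nP\in\mathcal A$, define
$$h_n=\varphi^*\sigma(K_n)\varphi,\qquad K_{n+1}=\varepsilon^{-1}\big(K_n-\varphi\,\mathrm{Op}^\nabla(h_n)\varphi^*\big). \tag{8}$$
We have $\varphi h_n\varphi^*=P\sigma(K_n)P=\sigma(K_n)$, so $h_n\in S_\alpha$. By Lemma 3, the bracket in (8) lies in $\mathcal A$ and has symbol $0$. Thus $K_{n+1}=PK_{n+1}P\in\mathcal A$, and the recursion continues. For every $n$ it gives
$$H_{\rm eff}=\sum_{j<n}\varepsilon^j\,\mathrm{Op}^\nabla(h_j)+\varepsilon^n\varphi^*K_n\varphi,$$
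and the last term is $O(\varepsilon^n)$. Take $h^\varepsilon\sim\sum\varepsilon^jh_j$. The norm bound in Lemma 3 now gives both estimates in (c).

Each $h_n$ is obtained in finitely many steps from the expansion in Lemma 2, formulas (5), (6) and (8), the binomial series, and the contour integrals of Section 4.

**Part (d).** By the definition of $G$, we have $u(k,r)\varphi(k)=\varphi(k-A(r))\,G(k,r)$. Therefore
$$h_0=\varphi^*u^*Hu\,\varphi=G^*E_I(k-A(r))\,G+\Phi(r).$$
If $m=1$, then $G$ is a phase and cancels. If $m>1$ and $A\cdot\gamma_2\equiv0$, then $k$ and $k-A(r)$ have the same coordinate $\kappa_2$. The frame is parallel along the line through them, so $G=1$. ∎
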